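\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,mathrsfs}
\usepackage{titlesec}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection.}{3pt}{}

\newcommand{\jl}{(\!(}
\newcommand{\jr}{)\!)}
\newcommand{\shl}{\llbracket}
\newcommand{\shr}{\rrbracket}
\newcommand{\laa}{\langle\!\langle}
\newcommand{\raa}{\rangle\!\rangle}
\newcommand{\Om}{\Omega}
\newcommand{\symcon}{\mathbb{S}}
\newcommand{\ssec}{\mathsf{S}}
\newcommand{\sag}{\widehat{\mathfrak{h}}}
\newcommand{\ric}{\mathsf{Ric}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\lie}{\mathfrak{L}}
\newcommand{\hv}{\mathsf{H}}
\newcommand{\con}{\mathsf{c}}
\newcommand{\cinf}{C^{\infty}}
\newcommand{\rea}{\mathbb{R}}
\newcommand{\dum}{\,\cdot\,}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
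\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\title{Quadratic Hamiltonians on the Space\\ of Linear Symplectic Connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
D.J.F.~Fox constructed a family of Lie algebras with Hamiltonian actions on the space of symplectic connections of a compact symplectic manifold. Their moment maps combine the Cahen--Gutt map, the Ricci tensor, and a linear term. A short, self-contained proof of his theorem is given, with the same bracket, cocycle, action, and moment map. The Poisson brackets of the Hamiltonians are computed first. The Jacobi identity and the fact that there is an action are then formal consequences, so no auxiliary Lie algebras are needed. The Cahen--Gutt theorem is proved in passing, and Fox's Lie algebra is identified with a semidirect product involving a Heisenberg algebra.
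\end{abstract}

\noindent\textit{2020 Mathematics Subject Classification:} 53D20; 53D05; 53C05; 17B65

\section{Introduction}

Let $(M,\Om)$ be a compact connected symplectic manifold, and write $\ssec^{k}$ for the space of symmetric covariant $k$-tensor fields on $M$. The \textit{symplectic connections}, those torsion-free affine connections for which $\Om$ is parallel, form an affine space $\symcon(M,\Om)$ over $\ssec^{3}$. Contraction with $\Om$, followed by integration, makes this affine space symplectic.

Two variational problems on $\symcon(M,\Om)$ are relevant here. F.~Bourgeois and M.~Cahen \cite{BC} studied the \textit{preferred} connections, which solve $\delta^{\ast}\ric=0$, where $-\delta^{\ast}$ is the symmetrized covariant derivative. M.~Cahen and S.~Gutt \cite{CG} found a moment map $\K$ for the action of the Hamiltonian diffeomorphisms, and D.J.F.~Fox \cite{Fox-critical} studied the \textit{critical} connections, at which the integral of $\K^{2}$ is stationary.

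In \cite{Fox}, Fox derived both problems from one moment map. Given a reference connection $\nabla_{0}$, he constructed a Lie bracket $\jl\dum,\dum\jr$ on
\begin{gather*}
\sag=\cinf(M)\oplus\ssec^{2}\oplus\ssec^{3}
\end{gather*}
and an action of $\sag$ on $\symcon(M,\Om)$. His main result \cite[Theorem~6.4]{Fox} says that this action is Hamiltonian, with an equivariant moment map built from $\K$, $\ric$, and $\nabla-\nabla_{0}$. Rescaling gives a family of such actions, and the squares of their moment maps yield equations interpolating between those for preferred and for critical connections.

The proof in \cite{Fox} has four stages. First, several Lie algebras of formal sums of symmetric tensors are obtained from two compatible Poisson structures and their truncations (Lemmas~3.5, 3.7, 3.8, 3.10, and~3.11 there). Second, one of these is shown to act on $\symcon(M,\Om)$ (Lemma~5.4). Third, using the Cahen--Gutt theorem, the failure of equivariance is computed at an arbitrary connection, which requires expanding curvature and divergence terms under a finite change of connection (Lemmas~6.1 and~6.2). Fourth, one passes to a quotient and then to a central extension.

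Here the theorem is proved, as Theorem~\ref{maintheorem}, by starting from the Hamiltonians $\mu_{\al}$, $\al\in\sag$. They are quadratic functions on $\symcon(M,\Om)$, and $\mu_{\al}$ determines $\al$. Once their first variations are known, the whole theorem therefore follows from the identity
\begin{gather}\label{key}
\{\!\!\{\mu_{\al},\mu_{\be}\}\!\!\}=\mu_{\jl\al,\be\jr},
\end{gather}
in which $\jl\dum,\dum\jr$ is treated merely as a bilinear map. This removes the first, second, and fourth stages. The third reduces to the case $\al,\be\in\ssec^{2}$, because the other cases of \eqref{key} only express naturality and the fact that the Hamiltonian vector fields are affine. In that case the two sides have the same differential, by the Leibniz rule, so they need only be compared at $\nabla_{0}$. The expansion under a finite change of connection is thus avoided as well. Two short integrations by parts remain, Lemmas~\ref{variationlemma} and~\ref{valuelemma}, and each of these is a special case of the theorem's conclusion.

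No result of \cite{Fox} or \cite{CG} is assumed, but the following points are not new. The identities \eqref{leibniz}, \eqref{change}, and \eqref{value} appear in Lemmas~3.5 and~5.3 of \cite{Fox} and their proofs, and naturality is used for the bracket of two functions in the proof of Lemma~6.2 there. Lemma~\ref{variationlemma} combines the Cahen--Gutt theorem with \cite[Lemma~5.2]{Fox}. Its proof separates a gauge term of Atiyah--Bott type \cite{AB} from a Pontryagin term. This follows the treatment of the extended gauge group by L.~\'Alvarez-C\'onsul, M.~Garcia-Fernandez, and O.~Garc\'ia-Prada \cite[Section~1]{AGG}; see also \cite{FP}. The Poisson algebra of quadratic functions on a symplectic vector space is classical \cite{GS}. T.~Diez and T.S.~Ratiu \cite{DR} develop quadratic moment maps and their cocycles for affine actions in infinite dimensions, and treat the action of the symplectomorphism group on $\symcon(M,\Om)$.

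Section~\ref{prelim} fixes conventions, and Section~\ref{tensors} defines the bracket and the action. Section~\ref{functionals} contains the two integrations by parts. Section~\ref{action} proves the theorem and deduces the structure of $\sag$ and the statements about the rescaled family.

\section{Preliminaries}\label{prelim}

\subsection{}
The conventions are those of \cite{Fox}. The manifold $M$ is compact and connected, of dimension $2n>0$. Integrals are taken over $M$ against $\Om^{n}/n!$, and $\con(f)$ is the mean value of $f\in\cinf(M)$. Abstract indices are moved by $X_{i}=X^{p}\Om_{pi}$ and $X^{i}=\Om^{ip}X_{p}$. Exchanging the heights of a contracted pair therefore changes the sign:
\begin{gather*}
X_{p}Y^{p}=-X^{p}Y_{p}.
\end{gather*}
The Hamiltonian vector field of $f$ is $\hv_{f}^{i}=-\nabla^{i}f$, and $\{f,g\}=\lie_{\hv_{f}}g$, where $\lie$ is the Lie derivative. The pairing $\laa u,v\raa=\int u_{i_{1}\dots i_{k}}v^{i_{1}\dots i_{k}}$ on $\ssec^{k}$ is weakly nondegenerate, symmetric for even $k$, and antisymmetric for odd $k$. Tensors of different degrees are declared orthogonal. For $k=3$ the pairing is the symplectic form of $\symcon(M,\Om)$.

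\subsection{}
The curvature of $\nabla\in\symcon(M,\Om)$ is defined by $2\nabla_{[i}\nabla_{j]}X^{k}=R_{ijp}{}^{k}X^{p}$, and its Ricci tensor $\ric$ by $R_{ij}=R_{pij}{}^{p}$. The following formulas are standard (see \cite{BCGRS} for background). Both $R_{ijkl}$ and $R_{kl}$ are symmetric in $kl$, and tracing the two Bianchi identities with $\Om$ gives
\begin{gather}\label{bianchi}
R_{p}{}^{p}{}_{ij}=2R_{ij},\qquad \nabla_{p}R^{pijk}=-\nabla^{i}R^{jk}.
\end{gather}
For $\Pi\in\ssec^{3}$, the connection $\nabla+\Pi$ sends $X^{k}$ to $\nabla_{i}X^{k}+\Pi_{ij}{}^{k}X^{j}$. Write $D_{\Pi}F=\frac{d}{dt}\big|_{t=0}F(\nabla+t\Pi)$ for the first variation. Then
\begin{gather}\label{curvvar}
D_{\Pi}R_{ijkl}=2\nabla_{[i}\Pi_{j]kl},\qquad D_{\Pi}R_{ij}=\nabla_{p}\Pi_{ij}{}^{p}.
\end{gather}
The flow of a Hamiltonian vector field $X$ preserves $\symcon(M,\Om)$, so $\lie_{X}\nabla$ lies in $\ssec^{3}$. It is given by
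\begin{gather}\label{lienabla}
(\lie_{X}\nabla)_{ijk}=\nabla_{i}\nabla_{j}X_{k}+X^{p}R_{pijk}.
\end{gather}

\subsection{}
A \textit{symplectic affine action} of a Lie algebra on $\symcon(M,\Om)$ has the form $\al\cdot\nabla=\nabla+\rho_{\al}(\nabla)$, where $\rho_{\al}\colon\symcon(M,\Om)\to\ssec^{3}$ is an affine map depending linearly on $\al$. The linear part $T_{\al}$ of $\rho_{\al}$ must make $\laa T_{\al}\dum,\dum\raa$ symmetric, and must satisfy
\begin{gather}\label{rep}
\rho_{[\al,\be]}=T_{\al}\rho_{\be}-T_{\be}\rho_{\al}.
\end{gather}
The vector field generated by $\al$ is $-\rho_{\al}$. The Hamiltonian vector field $\mathbb{H}_{F}$ of a functional $F$ is defined by $D_{\Pi}F=\laa\Pi,\mathbb{H}_{F}\raa$, and $\{\!\!\{F,G\}\!\!\}=\laa\mathbb{H}_{F},\mathbb{H}_{G}\raa$. Thus the action is \textit{Hamiltonian}, with \textit{equivariant moment map} given by functionals $\mu_{\al}$ linear in $\al$, when
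\begin{gather}\label{ham}
D_{\Pi}\mu_{\al}=\laa\rho_{\al},\Pi\raa\qquad\text{and}\qquad\laa\rho_{\al},\rho_{\be}\raa=\mu_{[\al,\be]}.
\end{gather}
All the integrands below are polynomial in finitely many derivatives of the connection, so differentiation under the integral is permitted. A functional whose first variation vanishes is constant on each line, hence constant.

\section{Symmetric tensors and the extended bracket}\label{tensors}

\subsection{}
Identify $u\in\ssec^{k}$ with the function $u_{i_{1}\dots i_{k}}y^{i_{1}}\cdots y^{i_{k}}$ of $y\in TM$. Let $\partial_{p}=\partial/\partial y^{p}$, and let $\nabla$ act on the coefficients. The fiberwise Poisson bracket, the Schouten bracket, and the operator $\delta^{\ast}=\delta^{\ast}_{\nabla}$ are
\begin{gather*}
(u,v)=\partial_{p}u\,\partial^{p}v,\qquad
\shl u,v\shr=\partial_{p}v\,\nabla^{p}u-\partial_{p}u\,\nabla^{p}v,\qquad
\delta^{\ast}u=-y^{i}\nabla_{i}u.
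\end{gather*}
Since $\partial_{p}\delta^{\ast}u=-y^{i}\nabla_{i}\partial_{p}u-\nabla_{p}u$, the Leibniz rule gives
\begin{gather}\label{leibniz}
(\delta^{\ast}u,v)+(u,\delta^{\ast}v)=\delta^{\ast}(u,v)+\shl u,v\shr.
\end{gather}
Directly from the definitions,
\begin{gather}\label{change}
\delta^{\ast}_{\nabla+\Pi}u-\delta^{\ast}_{\nabla}u=y^{i}y^{j}\Pi_{ij}{}^{p}\,\partial_{p}u=\tfrac{1}{3}(u,\Pi).
\end{gather}
As $(\dum,\Pi)$ is a derivation of $(\dum,\dum)$, these two formulas also show that $\shl\dum,\dum\shr$ is independent of~$\nabla$.

\subsection{}
From now on, elements of $\sag=\cinf(M)\oplus\ssec^{2}\oplus\ssec^{3}$ are written $\al=f+a+A$ and $\be=g+b+B$, with $X=\hv_{f}$ and $Y=\hv_{g}$. Define
\begin{gather}\label{rho}
\rho_{\al}(\nabla)=\lie_{X}\nabla+3\delta^{\ast}_{\nabla}a+3A,\qquad T_{\al}\Pi=\lie_{X}\Pi+(a,\Pi).
\end{gather}
By \eqref{change}, $\rho_{\al}$ is affine with linear part $T_{\al}$. The form $\laa T_{\al}\Pi,\Upsilon\raa$ is symmetric in $\Pi,\Upsilon\in\ssec^{3}$, because the flow of $X$ preserves the pairing and $\laa(a,\Pi),\Upsilon\raa=6\int a_{pq}\Pi_{jk}{}^{p}\Upsilon^{jkq}$. Consequently
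\begin{gather}\label{bracketvar}
D_{\Pi}\laa\rho_{\al},\rho_{\be}\raa=\laa T_{\al}\Pi,\rho_{\be}\raa-\laa T_{\be}\Pi,\rho_{\al}\raa=\laa T_{\al}\rho_{\be}-T_{\be}\rho_{\al},\Pi\raa.
\end{gather}

Fix $\nabla_{0}\in\symcon(M,\Om)$. Fox's bracket on $\sag$, with its terms grouped by degree, is
\begin{gather}\label{bracket}
\jl\al,\be\jr=\big(\{f,g\}+\Sigma(\al,\be)\big)+\big(\lie_{X}b-\lie_{Y}a+(a,b)\big)+\big(T_{\al}B-T_{\be}A+\shl a,b\shr\big).
\end{gather}
Here, with $(\delta a)_{i}=\nabla^{p}a_{pi}$, the constant $\Sigma(\al,\be)$ is given by
\begin{gather*}
\Sigma(\al,\be)=\sigma_{\nabla_{0}}(a,b)+3\laa\rho_{\al}(\nabla_{0}),B\raa+3\laa A,\rho_{\be}(\nabla_{0})\raa-9\laa A,B\raa,\\
\sigma_{\nabla}(a,b)=6\int a^{il}b^{jk}R_{ijkl}-6\laa\delta a,\delta b\raa.
\end{gather*}
The bracket is bilinear and antisymmetric. Nothing more about it is assumed.

\begin{Remark}
This remark only compares notation. In \cite[Section~6]{Fox} the integral term of $\sigma$ is written $3\laa a\star b,\mathcal{C}\raa$, and $\jl\dum,\dum\jr-\Sigma$ is described as the pullback of $(\dum,\dum)+\shl\dum,\dum\shr$, modulo tensors of degree at least $4$, under $\al\mapsto-f+\delta^{\ast}f+a+A$. The definitions give $(f,u)=0$, $\shl f,u\shr=(\delta^{\ast}f,u)$, and $\shl\delta^{\ast}f,u\shr=\lie_{X}u$. Hence bracketing with $-f+\delta^{\ast}f$ is the operator $\lie_{X}$, and discarding the terms of degree at least $4$ leaves \eqref{bracket}.
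\end{Remark}

\section{Functionals on the space of symplectic connections}\label{functionals}

\subsection{}
The Cahen--Gutt map is
\begin{gather*}
\K(\nabla)=\nabla^{i}\nabla^{j}R_{ij}+P,\qquad P=\tfrac{1}{4}R^{ijkl}R_{ijkl}-\tfrac{1}{2}R^{ij}R_{ij}.
\end{gather*}
For $\al\in\sag$ define
\begin{gather}\label{mu}
\mu_{\al}(\nabla)=\con(f)+\laa f-\con(f),\K(\nabla)\raa+3\laa a,\ric(\nabla)\raa+3\laa A,\nabla-\nabla_{0}\raa.
\end{gather}
In particular, $\mu_{r}=r$ for a constant $r\in\rea\subset\sag$.

\begin{Lemma}\label{variationlemma}
For $\al\in\sag$ and $\Pi\in\ssec^{3}$, $D_{\Pi}\mu_{\al}=\laa\rho_{\al},\Pi\raa$.
\end{Lemma}

\begin{proof}
Put $h_{ij}=3a_{ij}+\nabla_{i}\nabla_{j}f=3a_{ij}-\nabla_{i}X_{j}$. Integrating by parts twice,
\begin{gather*}
\mu_{\al}=\con(f)+\laa h,\ric\raa+\laa f-\con(f),P\raa+3\laa A,\nabla-\nabla_{0}\raa.
\end{gather*}
The variation of $P$ is a divergence. Indeed, by \eqref{curvvar},
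\begin{gather*}
D_{\Pi}P=R^{pijk}\nabla_{p}\Pi_{ijk}-R^{ij}\nabla_{p}\Pi_{ij}{}^{p}=\nabla_{p}\big(R^{pijk}\Pi_{ijk}-R^{ij}\Pi_{ij}{}^{p}\big),
\end{gather*}
because the two terms in which the curvature is differentiated cancel by \eqref{bianchi}. Since $X_{p}=-\nabla_{p}f$ and $D_{\Pi}h_{ij}=\Pi_{ij}{}^{p}X_{p}$, integration by parts gives
\begin{align*}
D_{\Pi}\laa f-\con(f),P\raa&=\int\big(X^{p}R_{pijk}\Pi^{ijk}-X_{p}R^{ij}\Pi_{ij}{}^{p}\big),\\
D_{\Pi}\laa h,\ric\raa&=\int\big(X_{p}R^{ij}\Pi_{ij}{}^{p}-\Pi^{ijk}\nabla_{i}h_{jk}\big).
\end{align*}
The sum is $\int(X^{p}R_{pijk}+\nabla_{i}\nabla_{j}X_{k}-3\nabla_{i}a_{jk})\Pi^{ijk}$, which equals $\laa\lie_{X}\nabla+3\delta^{\ast}a,\Pi\raa$ by \eqref{lienabla}. The last term of $\mu_{\al}$ contributes $\laa3A,\Pi\raa$.
\end{proof}

\subsection{}
The second integration by parts involves a single connection.

\begin{Lemma}\label{valuelemma}
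For $\nabla\in\symcon(M,\Om)$ and $a,b\in\ssec^{2}$,
\begin{gather}\label{value}
9\laa\delta^{\ast}a,\delta^{\ast}b\raa=3\laa(a,b),\ric\raa+\sigma_{\nabla}(a,b).
\end{gather}
\end{Lemma}

\begin{proof}
Two traces of the Ricci identity for $b$, together with \eqref{bianchi}, give
\begin{gather*}
\nabla_{i}\nabla^{i}b^{jk}=2R_{p}{}^{(j}b^{k)p},\qquad
\nabla_{i}\nabla^{j}b^{ik}=\nabla^{j}\nabla_{i}b^{ik}+R_{p}{}^{j}b^{kp}+R_{i}{}^{j}{}_{p}{}^{k}b^{ip}.
\end{gather*}
Hence
\begin{align*}
9\laa\delta^{\ast}a,\delta^{\ast}b\raa&=3\int\nabla_{i}a_{jk}\big(\nabla^{i}b^{jk}+2\nabla^{j}b^{ik}\big)\\
&=-12\int a_{jk}R_{p}{}^{j}b^{kp}-6\int a_{jk}R_{i}{}^{j}{}_{p}{}^{k}b^{ip}-6\int a_{jk}\nabla^{j}\nabla_{i}b^{ik}.
\end{align*}
Since $(a,b)_{ij}=4a_{p(i}b_{j)}{}^{p}$ and $\nabla_{i}b^{ik}=-(\delta b)^{k}$, the three terms are, in order, $3\laa(a,b),\ric\raa$, $6\int a^{il}b^{jk}R_{ijkl}$, and $-6\laa\delta a,\delta b\raa$.
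\end{proof}

\section{The Hamiltonian action of $\sag$ on $\symcon(M,\Om)$}\label{action}

\subsection{}
The following is \cite[Theorem~6.4]{Fox}, together with the assertions, established separately there, that $\sag$ is a Lie algebra and that it acts.

\begin{Theorem}[D.J.F.~Fox]\label{maintheorem}
Let $(M,\Om)$ be a compact connected symplectic manifold and let $\nabla_{0}\in\symcon(M,\Om)$. Then \eqref{bracket} is a Lie bracket on $\sag$, and
\begin{gather*}
(f+a+A)\cdot\nabla=\nabla+\lie_{\hv_{f}}\nabla+3\delta^{\ast}_{\nabla}a+3A
\end{gather*}
is a symplectic affine action of $(\sag,\jl\dum,\dum\jr)$ on $\symcon(M,\Om)$. This action is Hamiltonian, with equivariant moment map \eqref{mu}.
\end{Theorem}

\begin{proof}
The main claim is \eqref{key}, which by Lemma~\ref{variationlemma} reads
\begin{gather}\label{main}
\laa\rho_{\al},\rho_{\be}\raa=\mu_{\jl\al,\be\jr}.
\end{gather}
Both sides are bilinear and antisymmetric, so three cases suffice.

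\smallskip
\noindent\textit{Case 1: $\al$ is arbitrary and $\be=B$.} Here $\jl\al,B\jr=3\laa\rho_{\al}(\nabla_{0}),B\raa+T_{\al}B$. By the symmetry of $\laa T_{\al}\dum,\dum\raa$,
\begin{gather*}
\laa\rho_{\al}(\nabla),3B\raa=3\laa\rho_{\al}(\nabla_{0}),B\raa+3\laa T_{\al}B,\nabla-\nabla_{0}\raa=\mu_{\jl\al,B\jr}(\nabla).
\end{gather*}

\noindent\textit{Case 2: $\al=f$ and $\be=g+b$.} Here $\jl f,\be\jr=\lie_{X}\be$. Since $\mu_{\be}$ does not involve $\nabla_{0}$, the flow $\phi_{t}$ of $X$ satisfies $\mu_{\phi_{t}^{\ast}\be}(\phi_{t}^{\ast}\nabla)=\mu_{\be}(\nabla)$. By Lemma~\ref{variationlemma}, the derivative of this equation at $t=0$ is $\mu_{\lie_{X}\be}+\laa\rho_{\be},\rho_{f}\raa=0$, which is \eqref{main}.

\smallskip
\noindent\textit{Case 3: $\al=a$ and $\be=b$.} Here $\jl a,b\jr=\sigma_{\nabla_{0}}(a,b)+(a,b)+\shl a,b\shr$. By \eqref{leibniz},
\begin{gather*}
T_{a}\rho_{b}-T_{b}\rho_{a}=3(a,\delta^{\ast}b)+3(\delta^{\ast}a,b)=3\delta^{\ast}(a,b)+3\shl a,b\shr=\rho_{\jl a,b\jr}.
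\end{gather*}
By \eqref{bracketvar} and Lemma~\ref{variationlemma}, the two sides of \eqref{main} therefore have the same first variation everywhere. They agree at $\nabla_{0}$ by Lemma~\ref{valuelemma}, so they are equal.

\smallskip
This proves \eqref{main}. Taking its first variation, again by \eqref{bracketvar} and Lemma~\ref{variationlemma}, gives
\begin{gather}\label{isrep}
\rho_{\jl\al,\be\jr}=T_{\al}\rho_{\be}-T_{\be}\rho_{\al}\qquad\text{for all }\al,\be\in\sag.
\end{gather}

Next, $\al\mapsto\mu_{\al}$ is injective. If $\mu_{\al}=0$, then $\rho_{\al}=0$ by Lemma~\ref{variationlemma}, so $T_{\al}=0$. Since $T_{\al}(\varphi\Pi)-\varphi T_{\al}\Pi=X(\varphi)\Pi$ for every function $\varphi$, this forces $X=0$. Then $0=(a,\theta^{3})=3\theta^{2}\cdot(a,\theta)$ for every $\theta\in\ssec^{1}$, so $a=0$. Finally $3A=\rho_{\al}=0$, and the constant $f$ equals $\mu_{\al}=0$.

By \eqref{main} and \eqref{isrep},
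\begin{gather*}
\mu_{\jl\,\jl\al,\be\jr,\ga\jr}=\laa T_{\al}\rho_{\be},\rho_{\ga}\raa-\laa T_{\be}\rho_{\al},\rho_{\ga}\raa=\laa T_{\al}\rho_{\be},\rho_{\ga}\raa-\laa T_{\be}\rho_{\ga},\rho_{\al}\raa.
\end{gather*}
The cyclic sum of the right side vanishes, so injectivity yields the Jacobi identity. Now \eqref{isrep} is the condition \eqref{rep} for an action, and Lemma~\ref{variationlemma} and \eqref{main} are the two conditions \eqref{ham}.
\end{proof}

\subsection{}
The proof also shows what $\sag$ is. The linear part of \eqref{isrep} is $T_{\jl\al,\be\jr}=[T_{\al},T_{\be}]$, and $T_{\al}$ determines $X$ and $a$, as was just seen. So the operators $T_{\al}$ form a Lie algebra $\mathfrak{k}\simeq\operatorname{ham}(M,\Om)\ltimes\ssec^{2}$, the semidirect product of the Hamiltonian vector fields and the infinitesimal gauge transformations.

\begin{Corollary}
The Lie algebra $\sag$ is isomorphic to the semidirect product of $\mathfrak{k}$ with the Heisenberg algebra of $(\ssec^{3},\laa\dum,\dum\raa)$, that is, to $\mathfrak{k}\oplus\ssec^{3}\oplus\rea$ with the bracket
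\begin{gather*}
\big[(T,v,r),(T',v',r')\big]=\big([T,T'],\,Tv'-T'v,\,\laa v,v'\raa\big).
\end{gather*}
In particular, it is a central extension of $\mathfrak{k}\ltimes\ssec^{3}$ by the constants, and its isomorphism class is independent of $\nabla_{0}$.
\end{Corollary}

\begin{proof}
The map $\al\mapsto(T_{\al},\rho_{\al}(\nabla_{0}),\mu_{\al}(\nabla_{0}))$ is a homomorphism by \eqref{main} and \eqref{isrep}. It is bijective, since its three components can be solved in turn for $(f-\con(f),a)$, for $A$, and for $\con(f)$.
\end{proof}

\subsection{}
The remaining members of Fox's family are obtained by his rescaling \cite[Section~6.3]{Fox}. For $s\in\rea$ and $t\neq0$, let $\psi(f+a+A)=tf+sa+t^{-1}s^{2}A$. When $s\neq0$, the pullback of \eqref{bracket} by $\psi$ is the isomorphic Lie bracket
\begin{align*}
\jl\al,\be\jr_{s,t}={}&t\big(\{f,g\}+\lie_{X}(b+B)-\lie_{Y}(a+A)+\shl a,b\shr\big)\\
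&+s\big((a,b)+(a,B)+(A,b)\big)+t^{-1}\Sigma(\psi\al,\psi\be).
\end{align*}
This is polynomial in $s$, so the Jacobi identity and the relation $\psi\jl\al,\be\jr_{s,t}=\jl\psi\al,\psi\be\jr$ hold at $s=0$ as well. By Theorem~\ref{maintheorem}, $\al\mapsto\rho_{\psi\al}$ is a Hamiltonian action of $(\sag,\jl\dum,\dum\jr_{s,t})$ for every $s$. Its equivariant moment map is $\mu_{\psi\al}=\laa\al,\widehat{\mathbb{M}}^{s,t}\raa$, where
\begin{gather*}
\widehat{\mathbb{M}}^{s,t}=t\,m+3s\,\ric+3t^{-1}s^{2}(\nabla-\nabla_{0}),\qquad m=\mathsf{vol}(M)^{-1}+\K-\con(\K).
\end{gather*}
Because the pairing is antisymmetric on $\ssec^{3}$, the square of the moment map is
\begin{gather*}
\mathbb{N}_{s,t}=\laa\widehat{\mathbb{M}}^{s,t},\widehat{\mathbb{M}}^{s,t}\raa=t^{2}\laa m,m\raa+9s^{2}\laa\ric,\ric\raa.
\end{gather*}
Lemma~\ref{variationlemma} says that $\laa f,D_{\Pi}m\raa=\laa\lie_{\hv_{f}}\nabla,\Pi\raa$ and $\laa a,D_{\Pi}\ric\raa=\laa\delta^{\ast}a,\Pi\raa$. Taking $f=m(\nabla)$ and $a=\ric(\nabla)$ shows that $\nabla$ is a critical point of $\mathbb{N}_{s/3,t}$ exactly when
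\begin{gather*}
t^{2}\lie_{\hv_{\K(\nabla)}}\nabla+s^{2}\delta^{\ast}\ric=0.
\end{gather*}
These are Fox's interpolating equations. They describe the critical connections at $(s,t)=(0,1)$ and the preferred connections in the limit $(s,t)\to(1,0)$.

\end{document}
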